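\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{A short proof of the convergence of the Abelian sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pegden and Smart proved that the Abelian sandpile started from $n$ chips at the origin of $\Z^d$ has a weak-$*$ scaling limit. We give a shorter and more elementary proof. Two odometers with unrelated numbers of chips are compared directly, on a lattice ball of fixed radius. The place to compare them is found by intersecting two contact sets. The argument needs no elliptic regularity theory, and no lattice function has to be transferred from one scale to another.
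\end{abstract}

\maketitle

%%%%%

\section{Introduction}
\label{introduction}

In the Abelian sandpile, each site of $\Z^d$ holds some number of chips, and a site holding at least $2d$ may \emph{topple} by passing one chip to each of its neighbors. A configuration with finitely many chips becomes stable after finitely many topplings. The order of the topplings affects neither the outcome nor the number of times each site topples \cite{Dhar, DF}.

The model goes back to Bak, Tang and Wiesenfeld \cite{BTW}. Its best known pictures show the stable configuration $s_n : \Z^d \to \{0, \dots, 2d-1\}$ produced by $n$ chips at the origin, and Pegden and Smart \cite{PS} proved that these pictures have a limit. Their theorem is the basis of later work on the Apollonian structure of the sandpile \cite{LPS} and the stability of its patterns \cite{PS2}, and it has an analogue for random initial configurations \cite{BR}. The purpose of this paper is to give it a simpler proof.

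\begin{theorem}[Pegden and Smart]
\label{main}
Let $d \geq 1$ and $\bar s_n(x) := s_n(n^{1/d} x)$. There is an $s \in L^\infty(\R^d)$ such that $\bar s_n \to s$ weakly-$*$ as $n \to \infty$. It obeys $0 \leq s \leq 2d-1$ and $\int_{\R^d} s \,dx = 1$, and it vanishes outside some ball $B_R$.
\end{theorem}

\noindent Here $s_n$ is extended to $\R^d$ as a step function, and the convergence means that $\int \bar s_n \varphi \,dx \to \int s \varphi \,dx$ for every $\varphi \in L^1(\R^d)$.

\bigskip

As in \cite{PS}, we work with the \emph{odometer} $v_n(x)$, the number of times that $x$ topples while $s_n$ is formed. Counting the chips that enter and leave each site gives
\begin{equation}
\label{balance}
s_n = n \delta_0 + \Delta^1 v_n,
\end{equation}
where $\Delta^1$ is the lattice Laplacian. The rescaled odometers converge along subsequences, and the problem is to show that two subsequential limits $v$ and $v'$ agree.

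The argument of \cite{PS} has two steps. It first finds a point where $v$ and $v'$ are twice differentiable and have strictly ordered Hessians, using the theory of singular integrals and the Alexandrov--Bakelman--Pucci (ABP) estimate. It then patches translated and tilted copies of one odometer into a function on the whole lattice. This function can be used at the scale of the other odometer, where it contradicts the least action principle of Fey, Levine and Peres \cite{FLP}.

We keep this outline, but need neither the differentiability nor the patching. In place of the first step, we mollify $v'$. After small quadratic perturbations, the mollified function touches $v$ from above on a set of definite measure, and it touches $v'$ from below on a set of nearly full measure. Both facts come from one short area computation, and any point common to the two sets will do (Lemma \ref{separate}). In place of the second step, we pass to the lattice sites where the two odometers are themselves touched. Inequalities at such sites carry no error term, so they can be subtracted on a lattice ball of fixed radius, where the two scales play no role (Lemma \ref{window}). The estimates for difference equations and the bound on the radius of the pile that are quoted in \cite{PS} are not assumed either. Beyond the Abelian property and textbook real analysis, the only result we quote is the classical asymptotic formula for the lattice Green function.

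Several of the ingredients are borrowed. Proposition \ref{maximum} is a known local form of the least action principle (see \cite[Section 2.1]{PS2} and \cite[Section 3]{BR}), and its proof is Dhar's argument on forbidden subconfigurations \cite{Dhar}. Proposition \ref{abp} is the classical ABP computation \cite[Section 9.1]{GT}, with the approximation step from Jensen's lemma \cite[Lemma A.3]{CIL}. We use it in the manner of the sliding paraboloids of Cabr\'e \cite{Cabre} and Savin \cite{Savin}; contact sets of nearly full density also appear in \cite{PS2}. Lemma \ref{separate} plays the part that the Crandall--Ishii lemma \cite[Theorem 3.2]{CIL} plays in the theory of viscosity solutions. Passing to a lattice extremum is standard for monotone schemes \cite{BS}. The closest precedent for Lemma \ref{window} is due to Kalinin \cite[Lemma 1]{Kalinin}, who rounds the slope at such an extremum to exclude certain Hessians for a single odometer on $\Z^2$. What we add is the use of these devices to compare two odometers with each other.

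%%%%%

\section{Preliminaries}
\label{preliminaries}

\subsection{Notation}

Throughout, $h := n^{-1/d}$, and $C$ denotes positive constants depending only on $d$. The open ball of radius $r$ about $x$ is $B_r(x)$, its closure is $\bar B_r(x)$, and the center is omitted when it is $0$. Lebesgue measure is written $|\cdot|$. For symmetric matrices, $A < A'$ means that $A' - A$ is positive definite. If $E \subseteq \Z^d$, then $\partial^1 E$ is the set of sites outside $E$ with a neighbor in $E$.

\subsection{Interpolation convention}

Let $\lfloor x \rceil$ be a point of $\Z^d$ nearest to $x \in \R^d$, with ties broken by a fixed rule, so that $|x - \lfloor x \rceil| \leq \sqrt d/2$. A function $u$ on $\Z^d$ is extended to $\R^d$ by $u(x) := u(\lfloor x \rceil)$. The rescaled sandpile and odometer are
\begin{equation*}
\bar s_n(x) := s_n(h^{-1} x) \quad \mbox{and} \quad \bar v_n(x) := h^2 v_n(h^{-1} x).
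\end{equation*}
Since chips are conserved, $\int s_n \,dx = n$ and $\int \bar s_n \,dx = 1$.

\subsection{The Laplacian}

The lattice Laplacian is $\Delta^1 u(x) := \sum_{y \sim x} (u(y) - u(x))$, the sum being over the $2d$ neighbors of $x$. The following maximum principle is the only place where the toppling rule enters, other than through \eqref{balance} and the bounds $0 \leq s_n \leq 2d-1$.

\begin{proposition}
\label{maximum}
Let $E \subseteq \{ v_n > 0 \} \setminus \{0\}$ be a nonempty set of sites. If $u : \Z^d \to \Z$ satisfies $\Delta^1 u \leq 2d-1$ in $E$, then
\begin{equation*}
\max_E \, (v_n - u) \leq \max_{\partial^1 E} \, (v_n - u).
\end{equation*}
\end{proposition}

\begin{proof}
If not, the set $F$ of maximizers of $v_n - u$ over the finite set $E \cup \partial^1 E$ lies in $E$. Fix an order of topplings that produces $s_n$. Let $x$ be the site of $F$ whose last toppling comes first, and let $j$ be the number of its neighbors in $F$. Each of these sends a chip to $x$ after $x$ has toppled for the last time, so $\Delta^1 v_n(x) = s_n(x) \geq j$. At the other $2d - j$ neighbors, the integer $v_n - u$ is smaller than it is at $x$, so $\Delta^1 (v_n - u)(x) \leq j - 2d$. Hence $\Delta^1 u(x) \geq 2d$, a contradiction.
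\end{proof}

The continuum Laplacian $\Delta$ is understood in the sense of distributions. The Newtonian kernel
\begin{equation*}
\Phi(x) := \begin{cases}
\big( d(d-2) |B_1| \big)^{-1} |x|^{2-d} & \mbox{if } d \neq 2, \\
-(2\pi)^{-1} \log |x| & \mbox{if } d = 2
\end{cases}
\end{equation*}
satisfies $\Delta \Phi = -\delta_0$. In every dimension it is a decreasing function of $|x|$, with $|D\Phi(x)| \leq C |x|^{1-d}$ and
\begin{equation}
\label{scaling}
\Phi(\lambda x) - \Phi(\lambda y) = \lambda^{2-d} \big( \Phi(x) - \Phi(y) \big) \quad \mbox{for } \lambda > 0.
\end{equation}

There is a function $G : \Z^d \to \R$ with $\Delta^1 G = -\delta_0$ and $G(x) = \Phi(x) + O(|x|^{-d})$ as $|x| \to \infty$. For $d = 1$ it is $\Phi$ itself. For $d \geq 2$ it is the Green function or potential kernel of simple random walk, suitably normalized \cite[Theorems 4.3.1 and 4.4.4]{LL}. By the bound on $D\Phi$, the step function extending $G$ satisfies
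\begin{equation}
\label{green}
|G(x) - \Phi(x)| \leq C |x|^{1-d} \quad \mbox{for all } x \in \R^d \setminus \{0\}.
\end{equation}

\subsection{Contact sets}

Let $f \in C(\R^d)$ have $\Delta f \in L^\infty(\R^d)$, and fix $R > 0$. We write $f_t$ for the standard mollification of $f$ at scale $t$. As $t \to 0$, we have $f_t \to f$ uniformly on $\bar B_R$ and $\Delta f_t = (\Delta f)_t \to \Delta f$ in $L^d(B_R)$. For $r > 0$, the \emph{contact set}
\begin{equation*}
K(f,r) := \{ a \in \bar B_R \mid a \mbox{ minimizes } f(x) - p \cdot x \mbox{ over } \bar B_R \mbox{ for some } p \in \bar B_r \}
\end{equation*}
is compact. It will matter that the next inequality holds with constant $1$.

\begin{proposition}
\label{abp}
If $K(f,r) \subseteq B_R$, then
\begin{equation*}
|B_r| \leq \int_{K(f,r)} (\Delta f / d)_+^d \,dx.
\end{equation*}
\end{proposition}

\begin{proof}
Let $U$ be open with $K(f,r) \subseteq U \subseteq B_R$. Every limit point of the sets $K_t := K(f_t,r)$ as $t \to 0$ lies in $K(f,r)$, so $K_t \subseteq U$ for small $t$. The minima that define $K_t$ are then interior. Hence $Df_t(K_t) \supseteq B_r$, and $D^2 f_t \geq 0$ on $K_t$. The area formula and the inequality of arithmetic and geometric means give
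\begin{equation*}
|B_r| \leq \int_{K_t} \det D^2 f_t \,dx \leq \int_U (\Delta f_t / d)_+^d \,dx.
\end{equation*}
Let $t \to 0$, and then shrink $U$ to $K(f,r)$.
\end{proof}

%%%%%

\section{Convergence along subsequences}

Because $v_n$ has finite support, convolving \eqref{balance} with $G$ gives
\begin{equation}
\label{convolution}
v_n(x) = n G(x) - \int G(x-y) s_n(y) \,dy \quad \mbox{for } x \in \Z^d.
\end{equation}
Using $s_n \leq 2d-1$ where $|x - y| < n^{1/d}$, and $\int s_n \,dy = n$ elsewhere, we see that
\begin{equation}
\label{riesz}
\int |x-y|^{1-d} s_n(y) \,dy \leq C n^{1/d} \quad \mbox{for } x \in \R^d.
\end{equation}
Thus \eqref{green} lets us replace $G$ by $\Phi$: for $x \in \Z^d \setminus \{0\}$,
\begin{equation}
\label{potential}
\Big| v_n(x) - \int \big( \Phi(x) - \Phi(x-y) \big) s_n(y) \,dy \Big| \leq C n |x|^{1-d} + C n^{1/d}.
\end{equation}

We first bound the size of the pile. A sharper bound is due to Levine and Peres \cite{LP}. We include a short proof, using a one-dimensional barrier of the kind found in \cite{FLP, Kalinin}.

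\begin{lemma}
\label{radius}
There is an $R = R(d)$ such that every $\bar s_n$ and $\bar v_n$ vanishes outside $B_R$.
\end{lemma}

\begin{proof}
Let $[-\ell, \ell]^d$ be the smallest centered cube containing the sites that topple. It suffices to show that $\ell \leq C n^{1/d}$. We may assume that $\ell \geq 2$ and, by symmetry, that some site with $x_1 = \ell$ topples. Apply Proposition \ref{maximum} to
\begin{equation*}
E := \{ x \in \Z^d \mid v_n(x) > 0, \ x_1 > \lfloor \ell/2 \rfloor \} \quad \mbox{and} \quad u(x) := \tfrac12 (\ell - x_1)(\ell + 1 - x_1).
\end{equation*}
The function $u$ takes nonnegative integer values, has $\Delta^1 u = 1$, and vanishes when $x_1 = \ell$. So there is an $x \in \partial^1 E$ with $v_n(x) > u(x) \geq 0$. Since $x$ topples but is not in $E$, we have $x_1 = \lfloor \ell/2 \rfloor$, and therefore $v_n(x) > \ell^2/8$.

On the other hand, $|x| \geq \ell/3$, and $|x-y| \leq 3 \sqrt d \, \ell$ wherever $s_n(y) > 0$. For such $y$, monotonicity of $\Phi$ and \eqref{scaling} give $\Phi(x) - \Phi(x-y) \leq C \ell^{2-d}$. Now \eqref{potential} yields $\ell^2 \leq C n \ell^{2-d} + C n^{1/d}$, whence $\ell \leq C n^{1/d}$.
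\end{proof}

From now on, $R$ is this radius.

\begin{lemma}
\label{subsequence}
Every sequence of integers $n \to \infty$ has a subsequence along which $\bar s_n$ converges weakly-$*$. Any such limit $s$ has the properties listed in Theorem \ref{main}. The function $w := -\Phi * s$ is continuous on $\R^d$, it solves $\Delta w = s$, and along the same subsequence
\begin{equation*}
\bar v_n \to v := w + \Phi \quad \mbox{locally uniformly in } \R^d \setminus \{0\}.
\end{equation*}
In particular, $v \geq 0$, and $v = 0$ outside $B_R$.
\end{lemma}

\begin{proof}
The $\bar s_n$ take values in $[0, 2d-1]$, have integral $1$, and vanish outside $B_R$. So they have weak-$*$ convergent subsequences, and the limits inherit these three properties. As $\Phi$ is locally integrable, $\Phi * \bar s_n \to \Phi * s$ pointwise along such a subsequence. The rescaled form of \eqref{riesz} gives $|D (\Phi * \bar s_n)| \leq C$, so this convergence is locally uniform and $w$ is continuous. Also $\Delta w = s$, because $\Delta \Phi = -\delta_0$. Finally, by \eqref{scaling}, the rescaled form of \eqref{potential} is
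\begin{equation*}
|\bar v_n(x) - \Phi(x) + (\Phi * \bar s_n)(x)| \leq C h \, (|x|^{1-d} + 1) \quad \mbox{for } x \in h\Z^d \setminus \{0\},
\end{equation*}
which gives the convergence of $\bar v_n$.
\end{proof}

%%%%%

\section{Convergence}

It remains to show that the limit does not depend on the subsequence. Our first lemma says that two different limits could be touched at a common point, one from above and one from below, by smooth functions with strictly ordered Hessians. Our second says that the lattice forbids this.

\begin{lemma}
\label{separate}
Let $w, w' \in C(\R^d)$ have Laplacians in $L^\infty(\R^d)$ with values in $[0, 2d]$. Suppose that $w = w'$ outside $B_R$ and that $w > w'$ somewhere. Then there are a point $a \neq 0$ with $w(a) > w'(a)$ and smooth functions $\psi, \psi'$ such that $w - \psi$ has a local maximum at $a$, $w' - \psi'$ has a local minimum at $a$, and $D^2 \psi(a) < D^2 \psi'(a)$.
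\end{lemma}

\begin{proof}
Let $\mu := \max (w - w') > 0$. Fix $\ep > 0$ with $\ep (R^2 + R) < \mu/4$, and then fix $\rho \in (0,R)$ with
\begin{equation}
\label{overlap}
|B_{\ep/2}| + |B_\rho| > |B_R|.
\end{equation}
Let $\varphi := w'_t$ be the mollification of $w'$ at a small scale $t$, and define
\begin{align*}
f &:= \varphi - w - \ep |x|^2, & K &:= K(f, \ep), \\
f' &:= w' - \varphi + \tfrac{\ep}{2} |x|^2, & K' &:= K(f', \ep \rho).
\end{align*}

We first show that $K$ has definite measure. If $t$ is small and $|p| \leq \ep$, then $f(x) - p \cdot x$ differs from $w' - w$ by less than $\mu/2$ on $\bar B_R$. Since $w' - w$ has minimum $-\mu$, it follows that $K \subseteq \{ w > w' \} \subseteq B_R$. Moreover $\Delta f \leq \Delta \varphi \leq 2d$, so Proposition \ref{abp} gives $|B_\ep| \leq 2^d |K|$. That is,
\begin{equation*}
|K| \geq |B_{\ep/2}|.
\end{equation*}

Next we show that $K'$ nearly fills $B_R$. For $|y| \leq \rho$, the function $f'(x) - \ep y \cdot x$ differs by a constant from $(w' - \varphi)(x) + \frac{\ep}{2} |x-y|^2$. Once $|w' - \varphi| < \frac{\ep}{4} (R - \rho)^2$ on $\bar B_R$, this is smaller at $y$ than anywhere on $\partial B_R$, and so $K' \subseteq B_R$. Since $\Delta f'/d = \ep + (\Delta w' - \Delta \varphi)/d$, Proposition \ref{abp} and the triangle inequality in $L^d$ give
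\begin{equation*}
\ep |B_\rho|^{1/d} \leq \ep |K'|^{1/d} + \| \Delta w' - \Delta \varphi \|_{L^d(B_R)}.
\end{equation*}
The last term tends to $0$ with $t$.

By \eqref{overlap}, we can therefore fix $t$ so that $|K| + |K'| > |B_R|$. Then $K \cap K'$ has positive measure, so it contains a point $a \neq 0$. Let $p$ and $p'$ be slopes witnessing $a \in K$ and $a \in K'$. The functions
\begin{equation*}
\psi := \varphi - \ep |x|^2 - p \cdot x \quad \mbox{and} \quad \psi' := \varphi - \tfrac{\ep}{2} |x|^2 + p' \cdot x
\end{equation*}
touch as required, and $D^2 \psi' - D^2 \psi = \ep I$.
\end{proof}

\begin{lemma}
\label{window}
Let $v$ and $v'$ be two limits of the rescaled odometers as in Lemma \ref{subsequence}, and let $a \neq 0$ satisfy $v(a) > 0$. Suppose that $P$ and $P'$ are quadratic polynomials such that $v - P$ has a strict local maximum at $a$ and $v' - P'$ has a strict local minimum at $a$. Then $D^2 P < D^2 P'$ cannot hold.
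\end{lemma}

\begin{proof}
Suppose that $D^2 P' - D^2 P \geq 2 \ep I$ with $\ep > 0$, and put $L := \sqrt d / \ep$. Choose $r \in (0, |a|)$ so small that, on $\bar B_r(a)$, the function $v$ is positive and $a$ is the only maximizer of $v - P$ and the only minimizer of $v' - P'$.

For $n$ in the subsequence defining $v$, choose $x \in \Z^d$ so that $hx$ maximizes $\bar v_n - P$ over $h \Z^d \cap \bar B_r(a)$. By uniform convergence, $hx \to a$. Hence we may fix $n$ so large that, for all $z \in \Z^d$ with $|z| \leq L+1$, we have $h(x+z) \in \bar B_r(a)$ and $v_n(x+z) > 0$. For these $z$, the site $x + z$ is not the origin, and
\begin{equation}
\label{above}
v_n(x+z) - v_n(x) \leq h^{-2} \big( P(hx + hz) - P(hx) \big) = p \cdot z + \tfrac12 z^t (D^2 P) z,
\end{equation}
where $p := h^{-1} DP(hx)$. In the same way, minimizing along the subsequence defining $v'$ gives an integer $m$, a site $y$ and a vector $p'$ such that, for the same $z$,
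\begin{equation}
\label{below}
v_m(y+z) - v_m(y) \geq p' \cdot z + \tfrac12 z^t (D^2 P') z.
\end{equation}
No relation between $m$ and $n$ is needed.

Define $u : \Z^d \to \Z$ by
\begin{equation*}
u(x+z) := v_m(y+z) + \lfloor p - p' \rceil \cdot z.
\end{equation*}
By \eqref{balance}, $\Delta^1 u \leq 2d-1$ everywhere. Subtracting \eqref{below} from \eqref{above} shows that, when $L \leq |z| \leq L+1$,
\begin{equation*}
(v_n - u)(x+z) - (v_n - u)(x) \leq \tfrac{\sqrt d}{2} |z| - \ep |z|^2 < 0.
\end{equation*}
This contradicts Proposition \ref{maximum} for $E := \Z^d \cap B_L(x)$.
\end{proof}

Theorem \ref{main} now follows, together with the convergence of the odometers.

\begin{theorem}
\label{converge}
As $n \to \infty$, the functions $\bar s_n$ converge weakly-$*$ to a function $s$ with the properties listed in Theorem \ref{main}, and $\bar v_n \to \Phi - \Phi * s$ locally uniformly in $\R^d \setminus \{0\}$.
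\end{theorem}

\begin{proof}
By Lemma \ref{subsequence}, it suffices to rule out two different subsequential limits $s$ and $s'$. Let $w, v$ and $w', v'$ be the functions associated with them. Both $w$ and $w'$ equal $-\Phi$ outside $B_R$, and they have different Laplacians. After exchanging them if necessary, $w > w'$ somewhere. Take $a$, $\psi$ and $\psi'$ from Lemma \ref{separate}, and note that $v(a) > v'(a) \geq 0$.

Since $a \neq 0$, the kernel $\Phi$ is smooth near $a$. Let $P$ and $P'$ be the second-order Taylor polynomials at $a$ of
\begin{equation*}
\psi + \Phi + \eta |x-a|^2 \quad \mbox{and} \quad \psi' + \Phi - \eta |x-a|^2,
\end{equation*}
where $\eta > 0$ is small enough that $D^2 P < D^2 P'$. Then $v - P$ has a strict local maximum at $a$, and $v' - P'$ has a strict local minimum there. This contradicts Lemma \ref{window}.
\end{proof}

\begin{remark}
The behavior at the origin described in \cite[Theorem 4.2]{PS} also follows. Let $\Phi_n(x) := h^{2-d} G(h^{-1} x)$, with $(2\pi)^{-1} \log h$ subtracted when $d = 2$. By \eqref{green}, \eqref{convolution} and \eqref{riesz}, we have $\bar v_n - \Phi_n = -\Phi * \bar s_n + O(h)$ on all of $h\Z^d$. Hence $\bar v_n - \Phi_n \to w$ locally uniformly in $\R^d$. Pegden and Smart further remark that $w$ solves an obstacle problem \cite[Remark 4.3]{PS}. Our proof does not pass through that description, and we do not rederive it.
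\end{remark}

%%%%%

\end{document}
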